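\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{A Short Proof of Sublinear Time\\ Low-Rank Approximation for Toeplitz Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T\in\R^{d\times d}$ be a positive semidefinite (PSD) Toeplitz matrix with best rank-$k$ approximation $T_k$. Musco and Sheth (SODA '24) showed that from the entries of $T+E$, where $E$ is arbitrary noise, one can compute in $\poly(k,\log(d/\delta))$ time a Toeplitz matrix $\wt T$ of rank $\poly(k,\log(d/\delta))$ with
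\[
\|T-\wt T\|_F\le C\max\{\|E\|_F,\|T-T_k\|_F\}+\delta\|T\|_F .
\]
Their proof builds an off-grid sparse Fourier transform on top of an existence theorem of Kapralov et al.\ (SODA '23).

We give a short proof that relies on neither. Beyond textbook facts, it uses only the classical Vandermonde decomposition. The key observation is that if a subspace approximately contains the columns of $T$, then all frequencies with a small projection onto that subspace can be discarded together. We take the span of a few random columns and list the remaining frequencies by a bit-by-bit search. With a finer frequency grid, the same argument improves the factor on $\|T-T_k\|_F$ to $1+\eps$.
\end{abstract}

\section{Introduction}

The entries of a Toeplitz matrix $T\in\R^{d\times d}$ depend only on the difference between their row and column indices. PSD Toeplitz matrices are the covariance matrices of stationary sequences, and they are nearly low-rank when a few narrow frequency bands carry most of the energy. The fast Fourier transform leads to low-rank approximation algorithms whose runtime is nearly linear in $d$ \cite{SW19}. Here we consider algorithms that do not have time to read even one full column.

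\subsection{Sublinear algorithms for Toeplitz matrices.}

Eldar et al.\ \cite{ELMM20} estimated a nearly low-rank Toeplitz covariance matrix from a few entries of a few samples. Kapralov et al.\ \cite{KLMMS23} proved that every PSD Toeplitz $T$ has a Toeplitz approximation of rank $\wt O(k\log(1/\delta)/\eps)$ and error at most $(1+\eps)\|T-T_k\|_F+\delta\|T\|_F$. Here $T_k$ is the best rank-$k$ approximation to $T$ in the Frobenius norm. They also found such an approximation from few entries. Both algorithms search exhaustively over sets of frequencies, which takes time exponential in $k$.

Musco and Sheth \cite{MS24} achieved sublinear runtime and robustness to noise, with a constant in place of $1+\eps$. They start from the existence theorem of \cite{KLMMS23}, which makes a random column of the input a noisy Fourier sparse signal. To recover its frequencies, they adapt the continuous time algorithm of Chen et al.\ \cite{CKPS16} to integer sample points. This requires two filter functions, growth bounds for sparse signals, a routine for locating one cluster of frequencies, and two layers of hashing. A norm compression inequality then carries the error bound from the column to the matrix, and a regression produces the output.

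\subsection{Our contributions.}

We give a new proof of the main theorem of \cite{MS24}, with a different algorithm.

\begin{theorem}[Robust Toeplitz Low-Rank Approximation, Theorem 1 of \cite{MS24}]\label{thm:main}
There are an absolute constant $C$ and a randomized algorithm with the following property. The algorithm receives a rank $k$, a parameter $\delta>0$, and entrywise access to $T+E$, where $T\in\R^{d\times d}$ is PSD Toeplitz and $E\in\R^{d\times d}$ is arbitrary. In $\poly(k,\log(d/\delta))$ time, it returns a representation of a symmetric Toeplitz matrix $\wt T\in\R^{d\times d}$ of rank $\poly(k,\log(d/\delta))$. With probability at least $0.9$,
\[
\|T-\wt T\|_F\le C\max\{\|E\|_F,\|T-T_k\|_F\}+\delta\|T\|_F .
\]
\end{theorem}

As in \cite{MS24}, the representation is a list of frequencies with real coefficients. Our proof invokes no result of \cite{MS24,KLMMS23,CKPS16} and no sparse Fourier transform. Its only tail bound is Markov's inequality. A few additional lines give the error guarantee of \cite{KLMMS23} in sublinear time, although with a larger rank than theirs.

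\begin{theorem}[Near-Relative Error]\label{thm:eps}
For any $0<\eps\le1$, Theorem~\ref{thm:main} holds with runtime and rank $\poly(k,\log(d/\delta),1/\eps)$ and with the error bound
\[
\|T-\wt T\|_F\le(1+\eps)\|T-T_k\|_F+15\|E\|_F+\delta\|T\|_F .
\]
\end{theorem}

We have not tried to optimize the constants or the exponents.

\section{Technical overview}

The algorithm samples a few columns of $T+E$, lists the frequencies that correlate with their span, and fits a Toeplitz matrix on nearby frequencies by least squares. We explain why these frequencies suffice and how they are found.

\subsection{From a Subspace to a Toeplitz Approximation.}

Write $T=\sum_f a_fv_fv_f^*$, where $v_f$ is the unit Fourier vector of frequency $f$ and $a_f>0$. Divide the frequencies into buckets of width $\Theta(1/d)$. Given a subspace $V$, call a bucket \emph{heavy} if the Fourier vector at its center has a projection of length at least $1/4$ onto $V$. By Parseval's identity there are $O(\dim V)$ heavy buckets. Polynomial interpolation replaces each of them by $O(\log(d/\delta))$ fixed frequencies.

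\smallskip
\noindent\textbf{Discarding the light buckets.} If $Q$ is the projection onto $V^\perp$, then
\[
\|QTQ\|_F^2=\sum_{f,g}a_fa_g|v_f^*Qv_g|^2 .
\]
No term is negative, and two frequencies in the same light bucket contribute at least $a_fa_g/4$. So $\|QT\|_F$ controls the $\ell_2$ norm of the light bucket weights. That norm in turn controls the Frobenius norm of the light part of $T$.

\smallskip
\noindent\textbf{Using the bound twice.} We first let $V$ be the top-$k$ eigenspace. This shows that $T$ is close to a low-rank matrix with Fourier sparse rows and columns. It follows that a few columns of $T+E$, drawn from a fixed distribution, approximately span $T$. We then let $V$ be the span of these columns, which the algorithm can query.

\subsection{Finding the Frequencies of a Subspace.}

The bucket centers have the form $j/N$ with $N$ a power of two, so finding the heavy buckets is an on-grid problem. We learn $j$ modulo $n=2,4,\ldots,N$ in turn. On an arithmetic progression with step $N/n$, the Fourier vector of $j/N$ depends only on $j\bmod n$, up to a phase. We sample points from a random such progression and score each candidate residue by its projection onto the restriction of $V$ to these points.

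Residues of heavy buckets have a large expected score. Distinct residues give nearly orthogonal vectors, so only $O(\dim V)$ of them can score well. All scores lie in $[0,1]$, however large or ill-conditioned the sampled columns are. For this reason we never need to isolate or subtract a strong frequency in order to see a weak one.

\subsection{Other related work.}

The use of buckets, their weights, and polynomial approximation within a bucket follows \cite{KLMMS23}. Kapralov, Musco and Sheth \cite{KMS25} use fixed nodes within buckets for Hankel matrices. The term heavy-light decomposition and the plan of ending with a sampled regression come from \cite{MS24}. The two sampling lemmas in Section~\ref{sec:prelim} are known, and we include their proofs for completeness.

Our search tree is that of Goldreich and Levin \cite{GL89}, Kushilevitz and Mansour \cite{KM93}, and Mansour \cite{Man95}. Cheraghchi and Lyu \cite{CL26} use the same tree and the same kind of samples for on-grid recovery of a single signal, with a different test and repeated subtraction. Scoring a frequency by its projection onto a signal subspace is the idea behind MUSIC \cite{Sch86}. To our knowledge, the new ingredients here are the search guarantee for an arbitrary subspace (Lemma~\ref{lem:search}) and the heavy-light decomposition relative to an arbitrary subspace (Lemma~\ref{lem:structure}).

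\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Linear algebraic and Fourier notation.}

Let $[n]=\{0,\ldots,n-1\}$ and $e(x)=\exp(2\pi\mathrm{i}x)$. We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. The orthogonal projection onto a subspace $V$ is $P_V$. When $V$ is real, we also apply the matrix $P_V$ to complex vectors. Runtimes count exact arithmetic operations and evaluations of elementary functions at unit cost, as is implicit in \cite{MS24}. We assume $1\le k\le d$ and $\delta<1$, since $\wt T=0$ is a valid output when $k=0$ or $\delta\ge1$.

For $f\in\R$, define
\[
v_f=d^{-1/2}\big(e(ft)\big)_{t\in[d]},\qquad
C_f=\re(v_fv_f^*)=\frac1d\big(\cos(2\pi f(s-t))\big)_{s,t\in[d]} .
\]
The matrix $C_f$ is symmetric Toeplitz, and its columns lie in the span of $v_f$ and $v_{-f}$. A vector is \emph{$r$-Fourier sparse} if it is a linear combination of at most $r$ vectors $v_f$. We use the following theorem, which goes back to Carath\'eodory.

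\begin{fact}[Vandermonde decomposition, see \cite{Cyb82}]\label{fact:vdm}
Every PSD Toeplitz matrix is a finite sum $\sum_fa_fv_fv_f^*$ with real frequencies $f$ and weights $a_f>0$.
\end{fact}

\subsection{Sampling Fourier sparse vectors.}

Let $H=4\log_2(2d)$, and define a distribution $p$ on $[d]$ as follows. Choose $\ell\in\{0,\ldots,\lfloor\log_2d\rfloor\}$ uniformly. Use a fair coin to select either the first $2^\ell$ or the last $2^\ell$ indices, and return a uniformly random one of them. The next bound is a discrete form of an inequality of Borwein and Erd\'elyi \cite{BE06}; see also \cite{ELMM20,EMM20}.

\begin{lemma}[Leverage score bound]\label{lem:lev}
If $z\in\C^d$ is $r$-Fourier sparse, then $|z(t)|^2\le rHp_t\|z\|^2$ for all $t\in[d]$.
\end{lemma}

\begin{proof}
Let $n=\min\{t+1,d-t\}$. Some power of two satisfies $n\le2^\ell\le2n-1\le d$, so $p_t\ge1/(Hn)$.

Let $W\subseteq\C^n$ be spanned by the vectors $(e(fu))_{u\in[n]}$, where $f$ ranges over the frequencies of $z$. Since $\tr P_W\le r$, some $s\in[n]$ has $(P_W)_{ss}\le r/n$. By Cauchy--Schwarz, $|y(s)|^2\le(r/n)\|y\|^2$ for every $y\in W$. The window $t-s+[n]$ lies inside $[d]$, and the vector $y(u)=z(t-s+u)$ belongs to $W$. Hence $|z(t)|^2\le(r/n)\|z\|^2\le rHp_t\|z\|^2$.
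\end{proof}

\subsection{Sampled least squares.}

The following is the standard analysis of sampled regression \cite{Sar06,DMM08,Woo14}. We write $Y_t$ for row $t$ of a matrix $Y$.

\begin{lemma}[Sampled regression]\label{lem:reg}
Let $\mu$ be a distribution with full support on a finite set $\Omega$. Let $W\subseteq\R^\Omega$ be a subspace of dimension at most $r$, where $r\ge1$, such that $|z(t)|^2\le\kappa\mu_t\|z\|^2$ for all $z\in W$ and $t\in\Omega$. Fix $0<\eps\le1$ and a real matrix $Y$ with rows indexed by $\Omega$. Draw $t_1,\ldots,t_m\sim\mu$ independently, with $m\ge400\kappa r/\eps$. Among matrices $Z$ whose columns lie in $W$, let $\wh Z$ minimize $\sum_i\|Z_{t_i}-Y_{t_i}\|^2/\mu_{t_i}$.

With probability at least $0.98$, the rows of $\wh Z$ lie in the span of $Y_{t_1},\ldots,Y_{t_m}$, and every $Z$ with columns in $W$ satisfies
\[
\|\wh Z-Y\|_F\le(1+\eps)\|Z-Y\|_F .
\]
\end{lemma}

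\begin{proof}
Let the columns of $U$ be an orthonormal basis of $W$. Taking $z=UU_t^\top$ gives $\|U_t\|^2\le\kappa\mu_t$. Let $S$ be the sampling matrix defined by $(SX)_i=X_{t_i}/\sqrt{m\mu_{t_i}}$. For fixed $X$, the matrix $U^\top S^\top SX$ is an average of $m$ independent copies of $U_t^\top X_t/\mu_t$, which has mean $U^\top X$. Therefore
\[
\E\|U^\top S^\top SX-U^\top X\|_F^2\le\frac1m\sum_t\frac{\|U_t\|^2\|X_t\|^2}{\mu_t}\le\frac\kappa m\|X\|_F^2 .
\]
Put $\Gamma=U^\top S^\top SU$ and $Y_\perp=Y-UU^\top Y$. Apply Markov's inequality with $X=U$ and with $X=Y_\perp$. With probability at least $0.98$,
\[
\|\Gamma-I\|_F^2\le\frac14\qquad\text{and}\qquad\|U^\top S^\top SY_\perp\|_F^2\le\frac\eps4\|Y_\perp\|_F^2 .
\]
Then $\|\Gamma^{-1}\|\le2$, and the normal equations give $\wh Z=U\Gamma^{-1}U^\top S^\top SY$. The rows of this matrix are combinations of the rows of $SY$. Also $\wh Z-Y=U\Gamma^{-1}U^\top S^\top SY_\perp-Y_\perp$. These two terms are orthogonal, so $\|\wh Z-Y\|_F^2\le(1+\eps)\|Y_\perp\|_F^2$. Finally, $\|Y_\perp\|_F\le\|Z-Y\|_F$.
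\end{proof}

\section{Frequency Recovery from a Subspace}\label{sec:search}

In this section we find all grid frequencies that correlate with the column span of a matrix $B$. Nothing is assumed about $B$.

\begin{lemma}[Subspace frequency recovery]\label{lem:search}
Let $B\in\R^{d\times m}$ have column span $V$, let $N\ge d$ be a power of two, and let $0<\tau\le1$. Given entrywise access to $B$, Algorithm~\ref{alg:search} returns a set $J\subseteq[N]$. Its runtime and $|J|$ are at most $\poly(m,N/d,1/\tau,\log N)$. With probability at least $0.99$, the set $J$ contains every $j\in[N]$ with $\|P_Vv_{j/N}\|\ge\tau$.
\end{lemma}

\begin{algorithm}[H]
\caption{\textsc{FindFrequencies}$(B,N,\tau)$}\label{alg:search}
\begin{algorithmic}[1]
\STATE Set $\gamma=\tau^2d/N$, $K=\lceil4m/\gamma\rceil$, $R=\lceil(4/\gamma)\ln(100N^2)\rceil$ and $M=\lceil16K^2R^2/\gamma\rceil$.
\STATE Regard $B$ as having $N$ rows, the last $N-d$ of which are zero. Set $L_1=\{0\}$.
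\FOR{$n=2,4,8,\ldots,N$}
\STATE Set $\mathcal C=L_{n/2}\cup(L_{n/2}+n/2)\subseteq[n]$ and $L_n=\emptyset$.
\FOR{each of $R$ independent trials}
\STATE Draw $a\in[N]$ and $b_1,\ldots,b_M\in[n]$ uniformly and independently.
\STATE Read the rows $t_i=(a+b_iN/n)\bmod N$ of $B$, forming an $M\times m$ matrix. Let $\Pi$ be the orthogonal projection onto its column span.
\STATE Give each $c\in\mathcal C$ the score $\|\Pi u_c\|^2$, where $u_c=M^{-1/2}(e(cb_i/n))_{i=1}^M$.
\STATE Add to $L_n$ the $\min\{K,|\mathcal C|\}$ candidates of highest score, breaking ties arbitrarily.
\ENDFOR
\ENDFOR
\STATE \textbf{Return:} $J=L_N$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
We always have $|L_n|\le KR$ and $|\mathcal C|\le2KR$. This gives the bounds on the runtime and on $|J|$.

Fix $j$ with $\|P_Vv_{j/N}\|\ge\tau$, and let $\chi(t)=e(jt/N)$ for $t\in[N]$. Let $z$ be the projection of $\chi$ onto the complex column span of the padded matrix $B$. Then $\|z\|^2=d\|P_Vv_{j/N}\|^2\ge\gamma N$, so
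\begin{equation}\label{eq:corr}
\frac1N\sum_{t\in[N]}|\chi(t)-z(t)|^2\le1-\gamma .
\end{equation}
Fix a level $n$ and condition on the earlier levels. Suppose that $j\bmod(n/2)$ lies in $L_{n/2}$, so that $c_0=j\bmod n$ lies in $\mathcal C$. We show that each trial adds $c_0$ to $L_n$ with probability at least $\gamma/4$.

\smallskip
\noindent\textbf{The correct candidate scores well.} We have $\chi(t_i)=e(ja/N)e(c_0b_i/n)$. Thus the unit vector $u_{c_0}$ equals $M^{-1/2}(\chi(t_i))_i$ up to a phase. The vector $(z(t_i))_i$ lies in the range of $\Pi$, so
\[
1-\|\Pi u_{c_0}\|^2=\|(I-\Pi)u_{c_0}\|^2\le\frac1M\sum_{i=1}^M|\chi(t_i)-z(t_i)|^2 .
\]
Each $t_i$ is uniform in $[N]$, so by \eqref{eq:corr} the score of $c_0$ has expectation at least $\gamma$. The score never exceeds $1$. Hence it is at least $\gamma/2$ with probability at least $\gamma/2$.

\smallskip
\noindent\textbf{Few candidates score well.} For distinct $c,c'\in\mathcal C$, the inner product $u_c^*u_{c'}$ is an average of $M$ independent variables of mean zero and modulus one. The Gram matrix $\Gamma$ of the vectors $u_c$ therefore satisfies $\E\|\Gamma-I\|_F^2\le|\mathcal C|^2/M\le\gamma/4$. By Markov's inequality, $\|\Gamma\|\le2$ except with probability at most $\gamma/4$. When this bound holds,
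\[
\sum_{c\in\mathcal C}\|\Pi u_c\|^2=\tr\Big(\Pi\sum_{c\in\mathcal C}u_cu_c^*\Big)\le\|\Gamma\|\tr\Pi\le2m ,
\]
so at most $4m/\gamma\le K$ candidates have score at least $\gamma/2$.

\smallskip
With probability at least $\gamma/4$ both events occur, and then $c_0$ is added to $L_n$. All $R$ trials miss $c_0$ with probability at most $(1-\gamma/4)^R\le1/(100N^2)$. A union bound over at most $N$ values of $j$ and $\log_2N\le N$ levels completes the proof.
\end{proof}

\section{Toeplitz Approximation in Sublinear Time}

Section~\ref{sec:heavy} shows that the frequencies found by Lemma~\ref{lem:search} suffice to approximate $T$. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:eps} in Section~\ref{sec:eps}.

\subsection{Heavy-Light Decomposition Relative to a Subspace.}\label{sec:heavy}

Let $N$ be the power of two with $16d\le N<32d$, and let $q=\lceil\log_2(2d/\delta)\rceil$.

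\begin{definition}[Buckets]
For $j\in[N]$, bucket $j$ is the interval $I_j=\big[\frac{j-1/2}{N},\frac{j+1/2}{N}\big)$. It is \emph{heavy} for a subspace $V\subseteq\R^d$ if $\|P_Vv_{j/N}\|\ge1/4$, and \emph{light} otherwise. Fix a set $F_j$ of $q$ distinct, equally spaced points in $I_j$. For $J\subseteq[N]$, let $\mathcal T(J)$ be the real span of the matrices $C_g$ with $g\in\bigcup_{j\in J}F_j$.
\end{definition}

The matrices in $\mathcal T(J)$ are symmetric Toeplitz. All their columns lie in the span of a common set of at most $2q|J|$ Fourier vectors, so their rank is at most $2q|J|$.

\begin{lemma}[Heavy-light decomposition]\label{lem:structure}
Let $T\in\R^{d\times d}$ be PSD Toeplitz, and let $V\subseteq\R^d$ be any subspace. At most $512\dim V$ buckets are heavy for $V$. If $J$ contains all of them, then some $X\in\mathcal T(J)$ satisfies
\[
\|T-X\|_F\le23\|(I-P_V)T\|_F+\delta\|T\|_F .
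\]
\end{lemma}

Put $P=P_V$ and $Q=I-P$. Write $T=\sum_fa_fv_fv_f^*$ by Fact~\ref{fact:vdm}. Since $v_{f+1}=v_f$, we may assume that every $f$ lies in a bucket. Split the sum as $T=T_{\rm heavy}+T_{\rm light}$ according to the type of that bucket. We treat the two parts in separate claims.

\begin{claim}\label{clm:light}
$\|T_{\rm light}\|_F\le23\|QT\|_F$.
\end{claim}

\begin{proof}
Let $w_j=\sum_{f\in I_j}a_f$ if bucket $j$ is light, and let $w_j=0$ otherwise. We compare both sides with $\|w\|$.

Suppose that $f$ and $g$ lie in the same light bucket $I_j$. Then $\|v_f-v_{j/N}\|\le\pi d/N<1/4$, so $\|Pv_f\|\le1/2$. Likewise $\|Pv_g\|\le1/2$. Also $\re(v_f^*v_g)\ge\cos(2\pi d/N)\ge3/4$. It follows that $|v_f^*Qv_g|\ge|v_f^*v_g|-\|Pv_f\|\|Pv_g\|\ge1/2$. Keeping only these pairs in a sum of nonnegative terms gives
\begin{equation}\label{eq:lower}
\|QT\|_F^2\ge\|QTQ\|_F^2=\sum_{f,g}a_fa_g|v_f^*Qv_g|^2\ge\frac14\|w\|^2 .
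\end{equation}

Now let $f\in I_j$ and $g\in I_{j+h}$, where $-N/2<h\le N/2$ and bucket indices are taken modulo $N$. If $|h|\ge2$, then $f-g$ is at distance at least $(|h|-1)/N\ge|h|/(2N)$ from the integers, so $|\sin\pi(f-g)|\ge|h|/N$. Summing a geometric series gives $|v_f^*v_g|\le1/(d|\sin\pi(f-g)|)$. Hence
\begin{equation}\label{eq:decay}
|v_f^*v_g|\le\beta_h:=\min\Big\{1,\frac{N}{d|h|}\Big\} .
\end{equation}
With $\beta_0=1$, this also holds trivially for $|h|\le1$. Since $N/d<32$, we have $\sum_h\beta_h^2\le65+2\sum_{h>32}(32/h)^2\le129$. By Cauchy--Schwarz,
\begin{equation}\label{eq:upper}
\|T_{\rm light}\|_F^2=\sum_{f,g\text{ light}}a_fa_g|v_f^*v_g|^2\le\sum_h\beta_h^2\sum_jw_jw_{j+h}\le129\|w\|^2 .
\end{equation}
The claim follows from \eqref{eq:lower} and \eqref{eq:upper}, because $4\cdot129<23^2$.
\end{proof}

\begin{claim}\label{clm:heavy}
If $J$ contains all heavy buckets, then $\|\re T_{\rm heavy}-X\|_F\le\delta\|T\|_F$ for some $X\in\mathcal T(J)$.
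\end{claim}

\begin{proof}
Let $f\in I_j$ with $j\in J$, and let $\lambda_g$, for $g\in F_j$, be the Lagrange basis polynomials of the nodes $F_j$. For $|t|<d$, the $q$th derivative of $x\mapsto\cos(2\pi xt)$ is bounded by $(2\pi d)^q$. The remainder formula for polynomial interpolation gives
\[
\Big|\cos(2\pi ft)-\sum_{g\in F_j}\lambda_g(f)\cos(2\pi gt)\Big|\le\frac{(2\pi d/N)^q}{q!}\le2^{-q} .
\]
The coefficients $\lambda_g(f)$ do not depend on $t$, so $\|C_f-\sum_g\lambda_g(f)C_g\|_F\le2^{-q}$. Make this replacement in every term of $\re T_{\rm heavy}=\sum_{f\text{ heavy}}a_fC_f$. The total error is at most $2^{-q}\sum_fa_f=2^{-q}\tr T\le2^{-q}\sqrt d\,\|T\|_F\le\delta\|T\|_F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Since $N\ge d$, we have $\sum_{j\in[N]}v_{j/N}v_{j/N}^*=(N/d)I$. Therefore
\begin{equation}\label{eq:count}
\sum_{j\in[N]}\|Pv_{j/N}\|^2=\frac Nd\dim V ,
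\end{equation}
and at most $16\cdot32\dim V$ buckets are heavy. As $T$ is real, $T=\re T_{\rm heavy}+\re T_{\rm light}$. Taking real parts does not increase the Frobenius norm, so the error bound follows from Claims~\ref{clm:light} and~\ref{clm:heavy}.
\end{proof}

\subsection{Recovery from Noisy Entries.}\label{sec:main}

We now state the full algorithm, whose input is $A=T+E$.

\begin{algorithm}[H]
\caption{\textsc{ToeplitzApprox}$(A,k,\delta)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Set $r_0=1024kq$ and draw $m=\lceil400r_0^2H\rceil$ independent indices from $p$. Let $B\in\R^{d\times m}$ consist of these columns of $A$. Its entries are read only when needed.
\STATE Compute $J=\textsc{FindFrequencies}(B,N,1/4)$.
\STATE Set $r=2q|J|$ and draw $\lceil400r^3H^2\rceil$ independent pairs $(s_i,t_i)$ from $p\times p$. \textbf{Return} a matrix $\wt T\in\mathcal T(J)$ that minimizes $\sum_i(\wt T_{s_it_i}-A_{s_it_i})^2/(p_{s_i}p_{t_i})$.
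\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sampling from $p$ and evaluating $p_t$ take $O(\log d)$ time. By Lemma~\ref{lem:search}, both $|J|$ and the cost of Step 2 are $\poly(k,\log(d/\delta))$. Step 3 is then a least squares problem of size $\poly(k,\log(d/\delta))$ for the real coefficients $x_g$ in
\[
\wt T=\sum_gx_gC_g=\sum_g\frac{x_g}{2}\left(v_gv_g^*+v_{-g}v_{-g}^*\right).
\]
We output the pairs $(g,x_g)$. The matrix $\wt T$ is symmetric Toeplitz and has rank at most $r$. It remains to bound the error.

\smallskip
\noindent\textbf{A good approximation exists.} Apply Lemma~\ref{lem:structure} to the span of the top $k$ eigenvectors of $T$. This gives a set $J_0$ of at most $512k$ buckets and a matrix $X_0\in\mathcal T(J_0)$ with
\begin{equation}\label{eq:one}
\|T-X_0\|_F\le23\|T-T_k\|_F+\delta\|T\|_F .
\end{equation}

\noindent\textbf{The sampled columns nearly span $T$.} Let $V$ be the column span of $B$, and let $W$ be that of $X_0$. The space $W$ has dimension at most $r_0$ and consists of $r_0$-Fourier sparse vectors. By Lemma~\ref{lem:lev}, we may apply Lemma~\ref{lem:reg} to the indices drawn in Step 1, with $\mu=p$, $\kappa=r_0H$, $\eps=1$ and $Y=A^\top$. This regression occurs only in the analysis. With probability at least $0.98$, the columns of $\wh Z^\top$ lie in $V$ and $\|A-\wh Z^\top\|_F\le2\|A^\top-X_0\|_F=2\|A-X_0\|_F$. In that case $\|(I-P_V)A\|_F\le2\|A-X_0\|_F$, so
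\begin{equation}\label{eq:two}
\|(I-P_V)T\|_F\le2\|T-X_0\|_F+3\|E\|_F .
\end{equation}

\noindent\textbf{The recovered buckets suffice.} Condition on $B$. By Lemma~\ref{lem:search}, with probability at least $0.99$ the set $J$ contains every bucket that is heavy for $V$. Lemma~\ref{lem:structure} then gives $X\in\mathcal T(J)$ with
\begin{equation}\label{eq:three}
\|T-X\|_F\le23\|(I-P_V)T\|_F+\delta\|T\|_F .
\end{equation}

\noindent\textbf{The final fit is accurate.} Condition on $J$. The rows and columns of any $Z\in\mathcal T(J)$ are $r$-Fourier sparse. Applying Lemma~\ref{lem:lev} to row $s$, and then to each column, gives
\[
Z_{st}^2\le rHp_t\sum_{u\in[d]}Z_{su}^2\le(rH)^2p_sp_t\|Z\|_F^2 .
\]
View matrices as vectors indexed by $\Omega=[d]\times[d]$. Lemma~\ref{lem:reg} applies with $W=\mathcal T(J)$, $\mu=p\times p$, $\kappa=(rH)^2$, $\eps=1$ and the single column $Y=A$. With probability at least $0.98$ we get $\|A-\wt T\|_F\le2\|A-X\|_F$, so
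\begin{equation}\label{eq:four}
\|T-\wt T\|_F\le2\|T-X\|_F+3\|E\|_F .
\end{equation}

Inequalities \eqref{eq:one}--\eqref{eq:four} hold together with probability at least $0.95$. Chaining them yields
\[
\|T-\wt T\|_F\le2116\|T-T_k\|_F+141\|E\|_F+94\,\delta\|T\|_F .
\]
Running the algorithm with $\delta/94$ in place of $\delta$ proves the theorem.
\end{proof}

\subsection{Near-Relative Error.}\label{sec:eps}

To reach a factor of $1+\eps$, we only need to sharpen Claim~\ref{clm:light}.

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Let $N\ge16d$ now be the least power of two for which $\theta=d/N$ satisfies $600\,\theta\log_2N\le\eps$. Then $1/\theta=O(\eps^{-1}\log(2d/\eps))$. Call bucket $j$ heavy if $\|P_Vv_{j/N}\|\ge\theta$. By \eqref{eq:count}, at most $\theta^{-3}\dim V$ buckets are heavy. The proofs of \eqref{eq:lower}, \eqref{eq:decay} and Claim~\ref{clm:heavy} require only that $N\ge16d$ and that the threshold is at most $1/4$, so they still apply.

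Every light frequency $f$ now has $\|Pv_f\|\le\theta+\pi\theta\le5\theta$. Hence any two light frequencies satisfy $|v_f^*Pv_g|\le25\theta^2$, and so
\[
|v_f^*v_g|^2\le|v_f^*Qv_g|^2+50\theta^2|v_f^*v_g| .
\]
Multiply by $a_fa_g$, sum over light pairs, and group the last term by buckets as in \eqref{eq:upper}. Using \eqref{eq:lower} and $\sum_h\beta_h\le3\theta^{-1}\log_2N$, we obtain
\[
\|T_{\rm light}\|_F^2\le\|QT\|_F^2+150\,\theta\log_2N\cdot\|w\|^2\le(1+\eps)\|QT\|_F^2 .
\]
Thus Lemma~\ref{lem:structure} holds with $1+\eps$ in place of $23$ and $\theta^{-3}$ in place of $512$.

Run Algorithm~\ref{alg:main} with this $N$, with $r_0=2kq\theta^{-3}$, with threshold $\theta$ in Step 2, and with the sample sizes in Steps 1 and 3 multiplied by $\lceil1/\eps\rceil$. The runtime and rank are $\poly(k,\log(d/\delta),1/\eps)$. Both uses of Lemma~\ref{lem:reg} now have accuracy $\eps$, so \eqref{eq:one}--\eqref{eq:four} hold with each factor $23$ or $2$ replaced by $1+\eps$. With probability at least $0.95$,
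\[
\|T-\wt T\|_F\le(1+\eps)^4\|T-T_k\|_F+15\|E\|_F+10\,\delta\|T\|_F .
\]
Replacing $\eps$ by $\eps/15$ and $\delta$ by $\delta/10$ completes the proof.
\end{proof}

\end{document}
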